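\documentclass[12pt,reqno,a4paper]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\U}{\mathcal{U}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cond}[thm]{Condition}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\title{Low-energy scattering orbits by shooting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For negative slowly decaying potentials that are radial to leading order,
Derezi\'nski and Skibsted constructed a family of classical orbits indexed by
initial position, asymptotic direction and energy $\lambda\geq0$. They showed
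that it is continuous down to $\lambda=0$, is generated by a solution of the
eikonal equation, and contains the tail of every scattering orbit. We give a
short proof of this theorem. With the logarithm of the radius as time, the
direction of the particle obeys a damped equation, and the orbits are found by
shooting in $\R^d$. The argument also gives uniqueness, and it needs only the
first of the three original conditions on the potential.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

This paper concerns a classical particle escaping to infinity in an attractive
long-range potential, the threshold energy $\lambda=0$ being included. For
energies bounded away from zero, such orbits and the phase functions they
generate are standard tools of scattering theory, see \cite{IK} and \cite{DG}.
A construction that remains uniform as $\lambda\to0$ is due to Derezi\'nski and
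Skibsted \cite{DS1}, who built their quantum theory \cite{DS2} on it. We give
an elementary proof of their theorem.

The reader may keep in mind the potential
\[
 V(x)=-Z|x|^{-\mu}+O(|x|^{-\mu-\epsilon}),\qquad x\in\R^d,\ d\geq2,
\]
where $Z,\epsilon>0$, $0<\mu<2$, and each differentiation improves the error by
a factor $|x|^{-1}$. Given a point $x$, a direction $\omega\in S^{d-1}$ and an
energy $\lambda\geq0$, the \emph{mixed problem} asks for a curve $y(t)$,
$t\geq1$, with
\begin{equation}\label{eq:mixed}
\begin{cases}
 \ddot y=-\nabla V(y),\\
 \tfrac12|\dot y|^2+V(y)=\lambda,\\
 y(1)=x,\\
 \lim_{t\to+\infty}y(t)/|y(t)|=\omega.
\end{cases}
\end{equation}
The theorem of \cite{DS1}, stated in full as Theorem \ref{thm:main} below, says
that \eqref{eq:mixed} is solvable when $x$ is large and lies in a narrow cone
around $\omega$. The initial velocity is the gradient of a solution of the
eikonal equation. It obeys symbol estimates uniformly in $\lambda$ and is
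continuous up to $\lambda=0$. Moreover, every orbit that escapes to infinity
eventually coincides with one of these solutions.

The proof in \cite{DS1}, the only one we know of, works in the physical time.
It solves the radial problem by quadrature and estimates all derivatives of the
solution. The non-radial correction is then found as a fixed point in a
weighted $L^2$ space of paths, the linearized operator being inverted by means
of Hardy's inequality and a limiting absorption principle. This requires a
condition on the Hessian of the radial part of $V$, and it leaves uniqueness
open. The flow property, the Lagrangian property and the classification each
need a separate argument, the last one under a further condition.

We discard the physical time and write $y=\e^su(s)$ with $|u|=1$. At fixed
energy, and for bounded $u'$, Newton's equation becomes
\[
 u''+a(s)u'=O\big(|u'|^2+\e^{-\epsilon s}\big).
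\]
The virial condition on $V$ gives the friction coefficient $a$ a positive lower
bound independent of $\lambda$. Hence $u'$ decays exponentially, and
$u(\infty)$ is a smooth function of the initial data, close to $u(s_0)$ plus a
positive multiple of $u'(s_0)$. So exactly one small initial slope leads to
$u(\infty)=\omega$. This uniqueness yields both the flow property and the
classification. One can equally well aim at a finite point $\rho\omega$. The
resulting velocity field is a gradient by Hamilton's principle, and letting
$\rho\to\infty$ gives the Lagrangian property.

The ingredients have a history. Rescaling at infinity is in the spirit of
McGehee's blow-up \cite{Mc}. It is used in \cite{MMS} to exhibit parabolic
three-body orbits as a Lagrangian stable manifold. A scaling reduction of the
zero-energy dynamics appears in \cite{DS2}, and $\ln r$ serves as time in a
planar example in \cite{Sk}. Smoothness of asymptotic velocities as functions
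of the initial data is proved in other settings in \cite{GZ} and \cite{FKM}.
Obtaining a phase from the action to a receding point is Busemann's
construction. For hyperbolic $N$-body motions it is used in \cite{MV1}, and
uniqueness in a cone is shown in \cite{MV2}. The variational method of
\cite{CS} and \cite{Sk} also solves the eikonal equation uniformly in
$\lambda\geq0$, but its orbits issue from the origin and have no prescribed
asymptotic direction. No result from these works is used in our proofs.

Section \ref{sec:cond} contains the condition on $V$ and the theorem. In
Section \ref{sec:vel} we derive the damped equation and the existence of
asymptotic directions. The mixed problem is solved in Section \ref{sec:mixed}.
In Section \ref{sec:eik} we construct the phase and classify the scattering
orbits.

\section{Conditions and result}\label{sec:cond}

Let $d\geq2$. For $x\in\R^d\setminus\{0\}$ we write $r=|x|$ and $\hat x=x/r$.

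\begin{cond}\label{cond}
We have $V=V_1+V_2$ with real $V_1,V_2\in C^\infty(\R^d)$. There are
$\mu\in(0,2)$ and $\epsilon_1,\tilde\epsilon_1,\epsilon>0$ such that for
$r\geq1$:
\begin{enumerate}[\quad\normalfont (1)]
\item\label{c:neg} $V_1$ is radial and $V_1(r)\leq-\epsilon_1r^{-\mu}$.
\item\label{c:sym} $\partial^\gamma V_1=O(r^{-\mu-|\gamma|})$ and
 $\partial^\gamma V_2=O(r^{-\mu-\epsilon-|\gamma|})$ for every multiindex
 $\gamma$.
\item\label{c:vir} $rV_1'(r)\leq-(2-\tilde\epsilon_1)V_1(r)$.
\end{enumerate}
\end{cond}

These are the requirements of \cite[Condition 2.1]{DS1}, where $\epsilon$ is
called $\epsilon_2$. They are assumed from now on.

An \emph{orbit} is a solution of $\ddot y=-\nabla V(y)$. It exists for all
times, since $\nabla V$ is bounded. It is a \emph{scattering orbit} if
$|y(t)|\to\infty$ as $t\to+\infty$, and then its energy is nonnegative. We put
$g(r)=\sqrt{2\lambda-2V_1(r)}$ and
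\begin{align*}
 \Gamma^+_{R,\sigma}(\omega)
   &=\{x\in\R^d\mid |x|\geq R,\ 1-\hat x\cdot\omega\leq\sigma\},\\
 \Gamma^+_{R,\sigma}
   &=\{(x,\omega)\in\R^d\times S^{d-1}\mid x\in\Gamma^+_{R,\sigma}(\omega)\}.
\end{align*}
Note that $1-\hat x\cdot\omega=\frac12|\hat x-\omega|^2$. Derivatives in
$\omega$ refer to a fixed finite atlas of the sphere. Unless otherwise stated,
the positive constants $c,C$ and those implied by $O(\cdot)$ depend only on $V$
and on the order of differentiation. In particular they are independent of
$\lambda\geq0$. Differential inequalities for norms are meant almost
everywhere.

\begin{thm}\label{thm:main}
There exist $R_0\geq1$, $\sigma_0\in(0,1)$ and $C_0>0$ such that the following
holds for $(x,\omega)\in\Gamma^+_{R_0,\sigma_0}$ and $\lambda\geq0$.
\begin{enumerate}[\quad\normalfont (1)]
\item\label{t:ex} Exactly one solution $y(t)=y(t;x,\omega,\lambda)$ of
 \eqref{eq:mixed} stays in $\Gamma^+_{R_0,\sigma_0}(\omega)$. It is a
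 scattering orbit, and the vector field
 $F(x)=F(x,\omega,\lambda):=\dot y(1)$ satisfies $\dot y(t)=F(y(t))$ for all
 $t\geq1$. If $x\in\Gamma^+_{R,\sigma}(\omega)$ with $R\geq R_0$ and
 $0<\sigma\leq\sigma_0$, then $y(t)\in\Gamma^+_{R,\sigma}(\omega)$ for all
 large $t$, and for all $t\geq1$ provided $\sigma\geq C_0R^{-2\epsilon}$.

\item\label{t:reg} $F$ and $y$ are smooth in $(x,\omega)$, and all their
 $(x,\omega)$-derivatives are jointly continuous in $(x,\omega,\lambda)$. For
 $\lambda>0$ they are smooth in all variables. If $F_1$ is the vector field
 belonging to the potential $V_1$, then for all multiindices $\beta,\gamma$
 \begin{align}
  \partial_\omega^\beta\partial_x^\gamma F
    &=O\big(r^{-|\gamma|}g(r)\big),\label{eq:F}\\
  \partial_\omega^\beta\partial_x^\gamma(F-F_1)
    &=O\big(r^{-\epsilon-|\gamma|}g(r)\big).\label{eq:FF1}
 \end{align}
 The direction $\hat F=F/|F|$ obeys
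 \begin{equation}\label{eq:angles}
 \begin{split}
  c(1-\hat x\cdot\omega)-Cr^{-2\epsilon}\leq 1-\hat F\cdot\hat x
    &\leq C(1-\hat x\cdot\omega)+Cr^{-2\epsilon},\\
  1-\hat F\cdot\omega&\leq C(1-\hat x\cdot\omega)+Cr^{-2\epsilon}.
 \end{split}
 \end{equation}

\item\label{t:eik} There is a function $\phi^+(x,\omega,\lambda)$, with the
 same smoothness and continuity properties as $F$, such that
 \[
  F=\nabla_x\phi^+,\qquad \tfrac12|\nabla_x\phi^+|^2+V=\lambda.
 \]
 In particular, for fixed $\omega$ and $\lambda$ the orbits fill out a
 Lagrangian manifold, the graph of $\nabla_x\phi^+$.

\item\label{t:class} For every scattering orbit $x(t)$, say of energy
 $\lambda$, the limit $\omega^+=\lim_{t\to+\infty}\hat x(t)$ exists. There is a
 $T_0$ such that for $t\geq T\geq T_0$ we have
 $x(t)\in\Gamma^+_{R_0,\sigma_0}(\omega^+)$ and
 \[
  x(t)=y(t-T+1;x(T),\omega^+,\lambda),\qquad
  \dot x(t)=\nabla_x\phi^+(x(t),\omega^+,\lambda).
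 \]
\end{enumerate}
\end{thm}

The version for $t\to-\infty$ is given in Subsection \ref{sec:in}.

\begin{remarks}\label{rem}
\begin{enumerate}[\quad\normalfont 1)]
\item In the arXiv version of \cite{DS1} the theorem is spread over
 Propositions 3.4, 6.1, 6.8, 7.2 and 7.4 and Lemmas 6.4, 6.5 and 6.9. There,
 uniqueness is shown only for $V_2=0$, and \eqref{eq:FF1} and
 \eqref{eq:angles} have smaller exponents. The auxiliary weighted bounds on the
 difference of the perturbed and radial orbits, by which \cite{DS1} reaches
 \eqref{eq:FF1}, are not needed here and we do not derive them.

\item We do not assume Conditions 2.2 and 2.3 of \cite{DS1}. The first of these
 implies $\limsup_{r\to\infty}V_1''(r)\big(\int_1^r(-2V_1)^{-1/2}\big)^2<1/4$.
 For large $M$ the potential $V_1=-r^{-\mu}(1+M^{-3/2}\sin(M\ln r))$ violates
 this bound but satisfies Condition \ref{cond}.

\item The proviso $\sigma\geq C_0R^{-2\epsilon}$ is not written in
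 \cite[Lemma 6.4]{DS1}, but some such relation is necessary. Invariance for a
 fixed $R$ and all small $\sigma$ would confine the orbit from $R\omega$ to the
 ray through $\omega$. This is impossible if
 $V_2=x_1(1+|x|^2)^{-(1+\mu+\epsilon)/2}$ and $\omega$ is the second coordinate
 vector. For $V_2=0$ no proviso is needed, see the proof of Proposition
 \ref{prop:flow}.
\end{enumerate}
\end{remarks}

\section{Logarithmic time and asymptotic normalized velocity}\label{sec:vel}

We may assume $\tilde\epsilon_1\leq2$, and we put
$\nu=\min(\tilde\epsilon_1/6,\epsilon)$. An orbit of energy $\lambda$ passes
through $x$ with speed $k(x)=\sqrt{2\lambda-2V(x)}$. We have
$g^2\geq2\epsilon_1r^{-\mu}$ and $k^2/g^2=1-2V_2/g^2$. By Condition \ref{cond}
(\ref{c:sym}) there is therefore an $R_1\geq1$ such that for $r\geq R_1$ we
have $k\geq g/2$ and
\begin{equation}\label{eq:gk}
 \partial_x^\gamma g=O(r^{-|\gamma|}g),\qquad
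 \partial_x^\gamma(k/g-1)=O(r^{-\epsilon-|\gamma|}).
\end{equation}
For $r=\e^s\geq R_1$ and $u\in\R^d\setminus\{0\}$ define
\[
 a(s)=\frac{\d}{\d s}\ln\big(rg(r)\big)=1-\frac{rV_1'(r)}{g(r)^2},\qquad
 b(s,u)=r\big(\nabla\ln(k/g)\big)(r\hat u).
\]
Since $-\nabla V=k^2\nabla\ln k$, the force is
\begin{equation}\label{eq:force}
 -\nabla V(x)=r^{-1}k^2\big((a(s)-1)\hat x+b(s,\hat x)\big).
\end{equation}
By \eqref{eq:gk}, $a$ and all its derivatives are bounded, while $b$ and all
its derivatives are $O(\e^{-\epsilon s})$ for $\frac12\leq|u|\leq2$. Condition
\ref{cond} (\ref{c:vir}) gives $rV_1'\leq(1-\tilde\epsilon_1/2)g^2$. After
enlarging $R_1$ we thus have
\begin{equation}\label{eq:ab}
 a\geq3\nu,\qquad |b|\leq\nu.
\end{equation}

Call an orbit \emph{outgoing} at a given time if $|y|\geq R_1$ and
$y\cdot\dot y>0$ at that time. The next lemma begins with the usual virial
argument, cf.\ \cite[Proposition 3.1]{DS1}.

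\begin{lemma}\label{lem:red}
Let $y$ be an orbit of energy $\lambda\geq0$. If $|y|\geq R_1$ for all large
times, then $y$ is outgoing at some time. Once outgoing, it remains so and
$|y|\to\infty$. From that time on we may write $y=\e^su(s)$ with $|u|=1$. The
\emph{slope} $p=u'=\d u/\d s$ is orthogonal to $u$, and
\begin{align}
 \dot y&=k(y)\frac{u+p}{\sqrt{1+|p|^2}},\label{eq:vel}\\
 p'&=-|p|^2u+(1+|p|^2)\big(b-(b\cdot u)u-(a+b\cdot u)p\big).\label{eq:red}
\end{align}
\end{lemma}

\begin{proof}
Let $r=|y|$. For $r\geq R_1$, \eqref{eq:force} and \eqref{eq:ab} give
\[
 \frac{\d}{\d t}(y\cdot\dot y)=k^2-y\cdot\nabla V=k^2(a+b\cdot\hat y)
 \geq2\nu k^2>0.
\]
So an outgoing orbit stays outgoing, and $r^2$ grows at least linearly. Suppose
that $r\geq R_1$ and $y\cdot\dot y\leq0$ for all large times. Then $r$ is
bounded and $k$ has a positive lower bound. The inequality forces
$y\cdot\dot y\to+\infty$, a contradiction.

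For an outgoing orbit $\dot y=\dot r(u+p)$. Hence $k^2=\dot r^2(1+|p|^2)$,
which gives \eqref{eq:vel}. Moreover
$\ddot y=\ddot r(u+p)+r^{-1}\dot r^2(p+p')$. With $m=r\ddot r/\dot r^2$,
Newton's equation therefore reads
\[
 m(u+p)+p+p'=(1+|p|^2)\big((a-1)u+b\big).
\]
Taking the inner product with $u$ and using $u\cdot p'=-|p|^2$, we find
$m+1=(1+|p|^2)(a+b\cdot u)$. Eliminating $m$ yields \eqref{eq:red}.
\end{proof}

\begin{prop}\label{prop:vel}
For every scattering orbit $y$ the slope tends to zero, and $y/|y|$ and
$\dot y/|\dot y|$ have a common limit $\omega^+$. If
$0<\epsilon'\leq\epsilon$ and $\epsilon'<1-\mu/2$, the rate of convergence is
$O(|y|^{-\epsilon'})=O(t^{-2\epsilon'/(2+\mu)})$, with constants depending on
the orbit and on $\epsilon'$.
\end{prop}

\begin{proof}
The inner product of \eqref{eq:red} with $p$ gives
\[
 |p|'\leq(1+|p|^2)\big(|b|(1+|p|)-a|p|\big).
\]
By \eqref{eq:ab} the right side is negative for $|p|\geq1$. So $p$ is bounded,
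and then $|p|'\leq-a|p|+Cr^{-\epsilon}$, that is,
$(rg|p|)'\leq Cr^{1-\epsilon}g$. Since $g^2$ is comparable to
$\lambda+r^{-\mu}$, we have $\rho g(\rho)\leq C(\rho/r)^{1-\mu/2}rg(r)$ for
$1\leq\rho\leq r$. Integration in $s=\ln r$ now gives $p=O(r^{-\epsilon'})$.
Hence $u$ has a limit $\omega^+$, and $u-\omega^+=O(r^{-\epsilon'})$. By
\eqref{eq:vel} the same holds for $\dot y/|\dot y|$. Finally
$\dot r\geq cr^{-\mu/2}$, so $r\geq ct^{2/(2+\mu)}$ for large $t$.
\end{proof}

\section{Mixed problem}\label{sec:mixed}

\subsection{Dependence of the reduced flow on data}

We extend \eqref{eq:red} off the sphere, so that we can shoot in $\R^d$, and we
give the perturbation a coupling constant $\kappa$. From now on $s>\ln R_1$ is
the logarithm of the initial radius, the running radius is $\e^{s+\tau}$, and
primes on $u$ and $p$ denote derivatives in $\tau\geq0$. Put $a=a(s+\tau)$ and
$b_\kappa=\kappa\e^{\epsilon s}b(s+\tau,u)$. For data $z=(s,\kappa,v,q)$ we
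consider the initial value problem in $\R^d\times\R^d$
\begin{equation}\label{eq:ivp}
\begin{split}
 &u'=p,\qquad p'=f,\qquad u(0)=v,\qquad p(0)=q;\\
 &f=-|p|^2\frac{u}{|u|^2}+(1+|p|^2)
   \big(b_\kappa-(b_\kappa\cdot\hat u)\hat u-(a+b_\kappa\cdot\hat u)p\big).
\end{split}
\end{equation}
Suppose that $|v|=1$, $q\perp v$ and $\kappa=\e^{-\epsilon s}$. By Lemma
\ref{lem:red} and uniqueness for \eqref{eq:ivp}, the solution then describes
the outgoing orbit of energy $\lambda$ that leaves $\e^sv$ with slope $q$. For
$\kappa=0$ it describes the corresponding orbit of the potential $V_1$.

For $|\kappa|\leq1$ and $\frac12\leq|u|\leq2$, the function $b_\kappa$ and all
its derivatives in $(s,\kappa,u)$ are $O(\e^{-\nu\tau})$. If also $|p|\leq1$,
the formula for $f$ shows the following.
\begin{enumerate}[\quad\normalfont (a)]
\item $f+ap=O(|p|^2+|\kappa|\e^{-\nu\tau})$.
\item All derivatives of $f$ in $(s,\kappa,u,p)$ are bounded.
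\item $\partial_pf+a\,\mathrm{id}$, and all derivatives of $f$ in
 $(s,\kappa,u)$ alone, are $O(|p|+\e^{-\nu\tau})$.
\end{enumerate}

\begin{lemma}\label{lem:ivp}
There is an $\eta\in(0,1)$ such that for $s>\ln R_1$, $\frac34<|v|<\frac32$ and
$|\kappa|,|q|<\eta$ the solution of \eqref{eq:ivp} exists for all $\tau\geq0$,
and
\begin{align}
 |p(\tau)|&\leq C(|q|+|\kappa|)\e^{-\nu\tau},\label{eq:p}\\
 |\partial_z^\gamma p(\tau)|&\leq C_\gamma\e^{-\nu\tau}
   \quad\text{for all }\gamma.\label{eq:dp}
\end{align}
\end{lemma}

\begin{proof}
By (a) and \eqref{eq:ab} there is an $\eta_1\in(0,1)$ such that
$|p|'\leq-2\nu|p|+C|\kappa|\e^{-\nu\tau}$ as long as $|p|\leq\eta_1$ and
$\frac12\leq|u|\leq2$. During this time \eqref{eq:p} holds, and so
$|u-v|\leq C(|q|+|\kappa|)$. For small $\eta$ the solution therefore never
reaches the boundary of this region. This proves global existence and
\eqref{eq:p}.

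We prove \eqref{eq:dp} by induction. Let $|\gamma|\geq1$ and assume it for all
lower orders. The lower order derivatives of $u=v+\int_0^\tau p$ are then
bounded. For $U=\partial_z^\gamma u$ and $W=\partial_z^\gamma p$ the chain rule
gives
\[
 U'=W,\qquad W'=(\partial_uf)U+(\partial_pf)W+h.
\]
Here $h$ is a finite sum of terms, each a derivative of $f$ multiplied by lower
order derivatives of $u$ and $p$. In each term either $f$ is not differentiated
in $p$, or a derivative of $p$ occurs as a factor. Thus $h=O(\e^{-\nu\tau})$ by
(b), (c), \eqref{eq:p} and the induction hypothesis. Using (c) again we get
\begin{equation}\label{eq:W}
 |W|'\leq-3\nu|W|+C\e^{-\nu\tau}N,\qquad N:=1+\nu|U|+|W|.
\end{equation}
It follows that $N'\leq C\e^{-\nu\tau}N$. As $N(0)\leq C$, Gronwall's
inequality shows that $N$ is bounded. Integrating \eqref{eq:W} now gives
$W=O(\e^{-\nu\tau})$.
\end{proof}

\subsection{Solving for the initial slope}

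For $1\leq T\leq\infty$ let
\[
 \Phi_T(z)=u(T)=v+\int_0^Tp(\tau)\,\d\tau.
\]
By \eqref{eq:dp}, $\Phi_T$ is smooth and each of its derivatives is bounded
uniformly in $T$. Moreover
\begin{equation}\label{eq:conv}
 \partial_z^\gamma(\Phi_T-\Phi_\infty)=O(\e^{-\nu T}).
\end{equation}
For finite $T$ the functions $\partial_z^\gamma\Phi_T$ are jointly continuous
in $(z,\lambda)$, by the standard theorem on dependence on parameters. By
\eqref{eq:conv} this remains true for $T=\infty$.

\begin{lemma}\label{lem:shoot}
There exist $0<\delta\leq\eta_0<\eta$ with the following property. Let
$1\leq T\leq\infty$, $s>\ln R_1$, $\frac34<|v|<\frac32$, $|\kappa|<\delta$, and
let $\omega\in\R^d$ obey $|\omega-v|<\delta$. Then the equation
\[
 \Phi_T(s,\kappa,v,q)=\omega
\]
has exactly one solution $q=Q_T(s,\kappa,v,\omega)$ with $|q|\leq\eta_0$.
Furthermore:
\begin{enumerate}[\quad\normalfont (1)]
\item\label{s:size} $|Q_T|\leq C(|\omega-v|+|\kappa|)$ and
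 $Q_T\cdot(\omega-v)\geq|\omega-v|\big(c|\omega-v|-C|\kappa|\big)$.
\item\label{s:reg} $Q_\infty$ is smooth. It and each of its derivatives are
 bounded, and jointly continuous in $(s,\kappa,v,\omega,\lambda)$.
\item\label{s:T} For $1<T<\infty$, $Q_T$ is smooth in $(T,s,\kappa,v,\omega)$,
 and $Q_T-Q_\infty=O(\e^{-\nu T})$.
\item\label{s:perp} If $|v|=|\omega|=1$, then $Q_T\perp v$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\kappa=0$ and $q=0$ the solution of \eqref{eq:ivp} is $u\equiv v$,
$p\equiv0$. Along it $\partial_uf=0$ and $\partial_pf=-a\,\mathrm{id}$. At such
data we therefore have $\Phi_T=v$ and $\partial_q\Phi_T=I_T\,\mathrm{id}$,
where
\[
 I_T=\int_0^T\exp\Big(-\int_0^\tau a(s+\tau')\,\d\tau'\Big)\d\tau.
\]
Since $3\nu\leq a\leq C$ and $T\geq1$, we have $c\leq I_T\leq C$. Taylor's
formula in $(\kappa,q)$ gives
\begin{equation}\label{eq:taylor}
 \Phi_T=v+I_Tq+O(|q|^2+|\kappa|),\qquad
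 \partial_q\Phi_T=I_T\,\mathrm{id}+O(|q|+|\kappa|).
\end{equation}
Let $\Psi_T(q)=q+I_T^{-1}(\omega-\Phi_T(s,\kappa,v,q))$. Choose $\eta_0$ so
small that $\|\partial_q\Psi_T\|\leq\frac12$ for $|q|,|\kappa|\leq\eta_0$. Then
choose $\delta\leq\eta_0$ so small that
$|\Psi_T(0)|\leq C(|\omega-v|+|\kappa|)\leq\eta_0/4$. Now $\Psi_T$ is a
contraction of the ball $|q|\leq\eta_0$. Its unique fixed point $Q_T$ obeys
$|Q_T|\leq2|\Psi_T(0)|$ and lies in the interior of the ball. By
\eqref{eq:taylor},
\[
 I_TQ_T=\omega-v+O(|\omega-v|^2+|\kappa|).
\]
This proves (\ref{s:size}), after decreasing $\delta$ if necessary.

We have $\|(\partial_q\Phi_T)^{-1}\|\leq2/I_T$ on the ball, so the implicit
function theorem gives the smoothness in (\ref{s:reg}) and (\ref{s:T}). Being
the fixed point of a uniform contraction, $Q_\infty$ is continuous in all
parameters, including $\lambda$. Differentiating the equation
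$\Phi_\infty=\omega$ expresses each derivative of $Q_\infty$ as a polynomial in
the entries of $(\partial_q\Phi_\infty)^{-1}$ and in derivatives of
$\Phi_\infty$, all taken at $q=Q_\infty$. This proves (\ref{s:reg}). For
(\ref{s:T}) we display only the variable $q$. The contraction property and
\eqref{eq:conv} give
\[
 \tfrac12I_\infty|Q_T-Q_\infty|\leq|\Phi_\infty(Q_T)-\Phi_\infty(Q_\infty)|
 =|\Phi_\infty(Q_T)-\Phi_T(Q_T)|\leq C\e^{-\nu T}.
\]

Finally, \eqref{eq:ivp} implies
$(u\cdot p)'=-(1+|p|^2)(a+b_\kappa\cdot\hat u)\,u\cdot p$. So
$u\cdot p=\frac12(|u|^2)'$ vanishes either everywhere or nowhere. If
$|u(0)|=|u(T)|$ the second case is impossible, which proves (\ref{s:perp}).
\end{proof}

\subsection{The outgoing vector field}

Fix $R_2\geq R_1$ with $R_2^{-\epsilon}\leq\delta$. For $\omega\in S^{d-1}$ let
\[
 \U(\omega)=\{x\in\R^d\mid |x|>R_2,\ |\hat x-\omega|<\delta\}.
\]

\begin{defn}\label{def:F}
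For $x\in\U(\omega)$ and $\lambda\geq0$ we put
\[
 q(x)=Q_\infty(\ln r,r^{-\epsilon},\hat x,\omega),\qquad
 F(x)=k(x)\frac{\hat x+q(x)}{\sqrt{1+|q(x)|^2}}.
\]
We let $y(t)=y(t;x,\omega,\lambda)$ be the orbit with $y(1)=x$ and
$\dot y(1)=F(x)$.
\end{defn}

Since $q(x)\perp\hat x$, we have $|F|=k$. So $y$ has energy $\lambda$, and at
$t=1$ it is outgoing with slope $q(x)$. Its asymptotic direction is
$\Phi_\infty(\ln r,r^{-\epsilon},\hat x,q(x))=\omega$. Thus $y$ is a scattering
orbit solving \eqref{eq:mixed}. The uniqueness in Lemma \ref{lem:shoot},
together with \eqref{eq:vel}, gives the following converse.

\begin{lemma}\label{lem:uniq}
Let $\tilde y$ be an orbit with energy $\lambda\geq0$ and asymptotic direction
$\omega$. Suppose that at some time it is outgoing, lies in $\U(\omega)$, and
has slope $|p|\leq\eta_0$. Then $\dot{\tilde y}=F(\tilde y)$ at that time.\qed
\end{lemma}

Write $\theta=|\hat x-\omega|$. Lemma \ref{lem:shoot} (\ref{s:size}) says that
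on $\U(\omega)$
\begin{equation}\label{eq:q}
 |q(x)|\leq C(\theta+r^{-\epsilon}),\qquad
 q(x)\cdot(\omega-\hat x)\geq\theta(c\theta-Cr^{-\epsilon}).
\end{equation}

\begin{prop}\label{prop:flow}
There exist $R_0$, $\sigma_0$ and $C_0$ such that
$\Gamma^+_{R_0,\sigma_0}(\omega)\subset\U(\omega)$ and the orbits of Definition
\ref{def:F} have the properties listed in Theorem \ref{thm:main} (\ref{t:ex}),
uniqueness aside.
\end{prop}

\begin{proof}
Let $x\in\Gamma^+_{R_0,\sigma_0}(\omega)$. If $\sigma_0$ is small and $R_0$ is
large, then $x\in\U(\omega)$. Along $y$ we have
$|u(\tau)-\omega|\leq\int_\tau^\infty|p|$. By \eqref{eq:p} and \eqref{eq:q} we
may therefore arrange that
\[
 |p(\tau)|+|u(\tau)-\omega|\leq C\big(\sqrt{\sigma_0}+R_0^{-\epsilon}\big)
 <\delta\leq\eta_0\qquad\text{for all }\tau\geq0.
\]
So Lemma \ref{lem:uniq} applies at every time $t\geq1$. It gives
$\dot y=F(y)$, that is, $p=q(y)$.

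Let $x\in\Gamma^+_{R,\sigma}(\omega)$ with $R\geq R_0$ and
$0<\sigma\leq\sigma_0$. As $|y|$ increases and $u\to\omega$, the orbit lies in
this set for large $t$. With $\theta=|u-\omega|$, \eqref{eq:q} gives
\[
 (\tfrac12\theta^2)'=q(y)\cdot(u-\omega)\leq-\theta(c\theta-CR^{-\epsilon}).
\]
For a suitable $C_0$ this is negative whenever
$\frac12\theta^2=\sigma\geq C_0R^{-2\epsilon}$. For such $\sigma$ the orbit
never leaves $\Gamma^+_{R,\sigma}(\omega)$. We enlarge $R_0$ so that
$\sigma_0\geq C_0R_0^{-2\epsilon}$. (If $V_2=0$, then $Q_\infty$ does not
depend on $\kappa$. The terms $r^{-\epsilon}$ in \eqref{eq:q} may then be
dropped, and every $\sigma\leq\sigma_0$ is allowed.)
\end{proof}

\begin{prop}\label{prop:reg}
The assertions of Theorem \ref{thm:main} (\ref{t:reg}) hold.
\end{prop}

\begin{proof}
Let $G(s,\kappa,v,\omega)=(v+Q_\infty)/\sqrt{1+|Q_\infty|^2}$. This function
also has the properties in Lemma \ref{lem:shoot} (\ref{s:reg}). We have
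\[
 F=k\,G(\ln r,r^{-\epsilon},\hat x,\omega),\qquad
 F_1=g\,G(\ln r,0,\hat x,\omega),
\]
and hence
\[
 F-F_1=(k-g)\,G(\ln r,r^{-\epsilon},\hat x,\omega)
 +g\,r^{-\epsilon}\int_0^1(\partial_\kappa G)
   (\ln r,lr^{-\epsilon},\hat x,\omega)\,\d l.
\]
The derivatives of $\ln r$, $r^{-\epsilon}$ and $\hat x$ of order
$|\gamma|\geq1$ are $O(r^{-|\gamma|})$. So the chain rule and \eqref{eq:gk}
give \eqref{eq:F}, \eqref{eq:FF1} and the continuity of all derivatives of $F$.

For $\lambda$ in a compact subset of $(0,\infty)$, the $\lambda$-derivatives of
$a$ and $b$ obey bounds of the same form as $a$ and $b$. We may then include
$\lambda$ among the data $z$ in \eqref{eq:dp}. Thus $\Phi_\infty$, $Q_\infty$
and $F$ are smooth in all variables for $\lambda>0$. The orbit $y$ inherits the
smoothness and continuity of its initial data $(x,F)$.

Finally, $1-\hat F\cdot\hat x=1-(1+|q|^2)^{-1/2}$ is comparable to $|q|^2$, and
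$|\hat F-\omega|\leq|q|+\theta$. By \eqref{eq:q} we have
$c\theta-Cr^{-\epsilon}\leq|q|\leq C(\theta+r^{-\epsilon})$. This proves
\eqref{eq:angles}.
\end{proof}

\section{Eikonal equation and classification}\label{sec:eik}

\subsection{The phase function}

\begin{prop}\label{prop:phase}
On $\U(\omega)$ we have $F=\nabla_x\phi^+$ for a function $\phi^+$ as in
Theorem \ref{thm:main} (\ref{t:eik}).
\end{prop}

\begin{proof}
Fix $\omega$, $\lambda$ and a ball $B$ with closure in $\U(\omega)$. For large
$\rho$, define $F_\rho$ on $B$ as in Definition \ref{def:F}, but with
$Q_\infty$ replaced by $Q_T$, where $T=\ln(\rho/|x|)$. By Lemma \ref{lem:shoot}
(\ref{s:T}), $F_\rho$ is smooth and $F_\rho\to F$ uniformly on $B$ as
$\rho\to\infty$.

Let $w(t;x)$ be the orbit with $w(1)=x$ and $\dot w(1)=F_\rho(x)$. It is
outgoing, has energy $\lambda$, and passes through the point $\rho\omega$ at
some time $t_\rho(x)$. This time is smooth in $x$, because the orbit crosses
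the sphere of radius $\rho$ transversally. Consider the action
\[
 A(x)=\int_1^{t_\rho(x)}\big(\tfrac12|\dot w|^2-V(w)+\lambda\big)\,\d t.
\]
The integrand equals $|\dot w|^2$. By Newton's equation its derivative
$\partial_j=\partial/\partial x_j$ equals
$\frac{\d}{\d t}(\dot w\cdot\partial_jw)$. Hence
\[
 \partial_jA=|\dot w(t_\rho)|^2\,\partial_jt_\rho
   +\big[\dot w\cdot\partial_jw\big]_1^{t_\rho}
 =\dot w(t_\rho)\cdot\partial_j\big\{w(t_\rho(x);x)\big\}-(F_\rho)_j .
\]
The expression in braces is the constant $\rho\omega$, so $F_\rho=-\nabla A$.
Thus $F$ is a uniform limit of gradients on $B$. It is curl free in the sense
of distributions, and hence classically.

The set $\U(\omega)$ is the product of a half-line and a spherical cap, so it
is simply connected. Therefore $F=\nabla_x\phi^+$ with
\[
 \phi^+(x,\omega,\lambda)=\sqrt{2\lambda}\,R_0
   +\int_0^1F(x_l)\cdot\frac{\d x_l}{\d l}\,\d l,\qquad
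 x_l=R_0^{1-l}|x|^l\frac{(1-l)\omega+l\hat x}{|(1-l)\omega+l\hat x|}.
\]
The additive constant is the one chosen in \cite{DS1}. The path $x_l$ depends
smoothly on $(x,\omega)$, and it stays in $\Gamma^+_{R_0,\sigma_0}(\omega)$ if
$x$ lies there. So $\phi^+$ inherits the smoothness and continuity of $F$. The
eikonal equation is the identity $|F|=k$.
\end{proof}

\subsection{Classification and uniqueness}

\begin{prop}\label{prop:class}
Theorem \ref{thm:main} (\ref{t:class}) and the uniqueness assertion in Theorem
\ref{thm:main} (\ref{t:ex}) hold.
\end{prop}

\begin{proof}
Let $x(t)$ be a scattering orbit. By Lemma \ref{lem:red} and Proposition
\ref{prop:vel} there is a $T_0$ such that for $t\geq T_0$ the orbit is
outgoing, lies in $\Gamma^+_{R_0,\sigma_0}(\omega^+)$, and has slope
$|p|\leq\eta_0$. Lemma \ref{lem:uniq} gives
$\dot x(t)=F(x(t),\omega^+,\lambda)$ for these $t$. In particular $x(t)$ and
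$y(t-T+1;x(T),\omega^+,\lambda)$ have the same position and velocity at
$t=T\geq T_0$, so they coincide. This proves (\ref{t:class}).

Now let $\tilde y$ be a solution of \eqref{eq:mixed} that stays in
$\Gamma^+_{R_0,\sigma_0}(\omega)$. It is a scattering orbit by Lemma
\ref{lem:red}. So the closed set
\[
 J=\{t\geq1\mid\dot{\tilde y}(t)=F(\tilde y(t))\}
\]
is not empty. On the open set $\U(\omega)$, Proposition \ref{prop:phase} gives
$(F\cdot\nabla)F=\frac12\nabla|F|^2=-\nabla V$, so the integral curves of $F$
are orbits. Near any $t_0\in J$, the orbit $\tilde y$ therefore agrees with the
integral curve through $\tilde y(t_0)$. Thus $J$ is also open in $[1,\infty)$.
It follows that $1\in J$, and so $\tilde y=y(\,\cdot\,;x,\omega,\lambda)$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\subsection{The incoming region}\label{sec:in}

For $x\in\Gamma^-_{R_0,\sigma_0}(\omega):=\Gamma^+_{R_0,\sigma_0}(-\omega)$ and
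$t\leq-1$ put
\[
 y^-(t;x,\omega,\lambda)=y(-t;x,-\omega,\lambda),\qquad
 \phi^-(x,\omega,\lambda)=-\phi^+(x,-\omega,\lambda).
\]
Then $y^-$ is an orbit of energy $\lambda$ with $y^-(-1)=x$,
$\dot y^-=\nabla_x\phi^-(y^-)$ and $\lim_{t\to-\infty}y^-/|y^-|=-\omega$. All
parts of Theorem \ref{thm:main} carry over by time reversal. In particular, let
$x(t)$ be an orbit of energy $\lambda$ with $|x(t)|\to\infty$ as
$t\to-\infty$. Then $\omega^-=-\lim_{t\to-\infty}\hat x(t)$ exists, and for all
large $T$ and all $t\leq-T$
\[
 x(t)=y^-(t+T-1;x(-T),\omega^-,\lambda),\qquad
 \dot x(t)=\nabla_x\phi^-(x(t),\omega^-,\lambda).
\]

\end{document}
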